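\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\U}{{\rm U}}
\newcommand{\SSp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Norm}{{\rm N}}
\newcommand{\fin}{{\rm fin}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\renewcommand{\labelenumi}{\roman{enumi})}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

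\begin{document}

\title[Special cycles on Hermitian modular fourfolds]{Unitary and orthogonal special cycles\\ on Hermitian modular fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field. The modular fourfolds for the group $\SU(2,2)\cong\Spin(4,2)$ attached to $K$ carry two generating series of surfaces: an elliptic modular form of weight $4$ built from unitary special cycles, and a Siegel modular form of weight $3$ built from orthogonal special cycles. Greer and Tayou conjectured that the second is the Saito--Kurokawa lift of the first. We disprove this for every $K$, already in cohomology, and determine all cusp forms that occur in either series. We show that the Saito--Kurokawa relation does hold after one series is intersected with the cuspidal part of the other, and that central $L$-values decide when this intersection is non-zero.
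\end{abstract}
\maketitle

\section{Introduction}

Kudla and Millson \cite{KM} proved in 1990 that the cohomology classes of special cycles on orthogonal and unitary Shimura varieties are Fourier coefficients of modular forms. Because of the exceptional isogenies, a few Shimura varieties are of both kinds and carry two such series. For Shimura curves, Sankaran \cite{Sa} related the arithmetic versions of the two series by the Shimura lift. The next case is the fourfold attached to $\SU(2,2)\cong\Spin(4,2)$. Its unitary cycles are Picard modular surfaces, and they form an elliptic modular form $\Phi_1$ of weight $4$. Its orthogonal cycles of codimension two are quotients of the bidisc, and they form a Siegel modular form $\Phi_2$ of degree $2$ and weight $3$. In the last section of \cite{GT}, Greer and Tayou conjecture that $\Phi_2$ is the Saito--Kurokawa lift of $\Phi_1$, as a series with values in the Chow group.

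We show that this conjecture is false for every imaginary quadratic field, and we find the relation that holds in its place. An identity in the Chow group would give one in cohomology, so we work in cohomology. There is no even unimodular lattice of signature $(4,2)$, so some level is unavoidable. We allow all levels, by weighting the cycles with a Schwartz function $\varphi$.

Let $V$ be the quadratic space of signature $(4,2)$ in question. For a cuspidal representation $\Pi$ of $\SSp(4,\A)$ of weight $3$, let $\cO(\Pi)$ be the space of cohomology classes spanned by the Petersson products of the series $\Phi_2(\varphi)$ with forms in $\Pi$. Define $\cU(\pi)$ in the same way from $\Phi_1$, for a cuspidal representation $\pi$ of $\U(1,1)(\A)$ of weight $4$. A newform $f$ of weight $4$ and trivial character gives cusp forms on $\U(1,1)$, and hence a space $\cU(f)$. The central value of its $L$-function is $L(2,f)$.

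\begin{maintheorem}
Let $K$ be an imaginary quadratic field with discriminant $D$ and quadratic character $\chi$.
\begin{enumerate}
\item The space $\cO(\Pi)$ is non-zero if and only if both of the following hold:
\begin{enumerate}
\item for every prime $p$, the local theta lift of $\Pi_p$ to ${\rm O}(V_p)$ is non-zero;
\item $\Pi$ is not a Saito--Kurokawa lift of a newform $f$ with $L(2,f\otimes\chi)=0$.
\end{enumerate}
Every Hilbert newform of weight $(2,4)$ over a real quadratic field, with trivial central character and without complex multiplication, has a twisted Yoshida lift $\Pi$ with $\cO(\Pi)\neq0$. If $\Pi$ is not a Saito--Kurokawa lift, as in this example, then $\cO(\Pi)$ has intersection number zero with every coefficient of every $\Phi_1(\varphi)$.
\item The space $\cU(\pi)$ is non-zero for every $\pi$. If the central character of $\pi$ is non-trivial, then $\cU(\pi)$ has intersection number zero with every coefficient of every $\Phi_2(\varphi)$. The sum of the remaining spaces $\cU(\pi)$ is the sum of the spaces $\cU(f)$.
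\item Let $f$ be a newform of weight $4$ and trivial character. For $\eta\in\cU(f)$, the series of intersection numbers $\langle\Phi_2(\varphi),\eta\rangle$ is a sum of cuspidal Saito--Kurokawa lifts of $f$ and of $f\otimes\chi$. It is non-zero for some $\varphi$ and $\eta$ if and only if
$$
L(2,f)\neq0\qquad\text{or}\qquad L(2,f\otimes\chi)\neq0.
$$
\item Let $\varphi_M$ be given by the lattice $M\subset V$, defined below, that belongs to the full Hermitian modular group. If $|D|$ is sufficiently large, then the image of $\Phi_2(\varphi_M)$ under the Siegel operator has a non-zero cuspidal part.
\end{enumerate}
In particular, neither of the two spaces spanned by the coefficients of the $\Phi_1(\varphi)$ and of the $\Phi_2(\varphi)$ contains the other.
\end{maintheorem}

The last assertion shows that no linear map between spaces of modular forms carries either series to the other. The obstruction is cuspidal, so it is not removed by discarding Eisenstein series. For example, the newform of weight $(2,4)$ and level $(30)$ over $\Q(\sqrt5)$ studied by Consani and Scholten \cite{CS} gives a counterexample for every $K$. Part iv) shows that the failure is not caused by deep level: a Saito--Kurokawa lift is a sum of a cusp form and a Siegel Eisenstein series, so its image under the Siegel operator has no cuspidal part. Part iii) is the corrected form of the conjecture. We do not claim a version of it for rational equivalence, where even the modularity of $\Phi_1$ is stated as an open problem in \cite{GT}.

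Several ingredients come from earlier work. Bruinier and Funke \cite{BF} used the Rallis inner product formula to prove that the Kudla--Millson lift of genus one is injective; see \cite{KZ} for genus two and \cite{Yao} for ball quotients. Our cycles lie in the middle dimension, where the lift can have a kernel. The use of Howe's theory to compare the Kudla--Millson lift with the full theta lift follows Bergeron, Millson and Moeglin \cite{BMM1,BMM2}, and the link between cusp forms and primitive classes appears in \cite{BZ}. The lifts of Hilbert modular forms go back to Yoshida \cite{Yo}. We need their existence with generic local components, which is due to Roberts \cite{Ro} and Johnson-Leung and Roberts \cite{JR}.

Section 2 defines the two series and states the main results that we quote. In section 3 we deduce the theorem from the propositions of the last two sections. Section 4 treats the Kudla--Millson forms and the local theta correspondence. Section 5 contains the two non-vanishing results behind iii) and iv), both proved by integrating over compact surfaces.

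\section{Notation and Definitions}

Let $W$ be $K^4$ with a split Hermitian form, and let $G=\SU(W)$. Let $M$ be the orthogonal sum of two even unimodular hyperbolic planes and the ring of integers of $K$ with its norm form. Put $V=M\otimes\Q$, with quadratic form $Q$. There is an isomorphism $G\cong\Spin(V)$ under which $V\otimes K$ becomes $\wedge^2W$. The symmetric domain $\cD$ of $G$ is both the space of negative complex planes in $W\otimes\R$ and the space of negative real planes in $V\otimes\R$.

The letter $\Gamma$ denotes a neat congruence subgroup of $G(\Q)$. We put
$$
X_\Gamma=\Gamma\backslash\cD,\qquad {\bf H}=\varinjlim_\Gamma H^4(X_\Gamma,\C).
$$
The transition maps are injective, and $G(\A_\fin)$ acts on ${\bf H}$ by strong approximation. Let $\lambda$ be the class of the Hodge line bundle, which is represented by an invariant K\"ahler form. Let $e$ be the second Chern class of the tautological complex plane bundle.

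Call $x\in W$ positive if $(x,x)>0$. Call $x\in V^2$ positive if its components span a positive definite subspace, possibly zero. In this case let $r(x)$ be the dimension of the subspace, and let $Q(x)$ be half the Gram matrix. For positive $x$, let $Z(x)$ be the cycle in $X_\Gamma$ given by $\Gamma_x\backslash\{z\in\cD:z\perp x\}$. For a $\Gamma$-invariant Schwartz function $\varphi$ on $W(\A_\fin)$, respectively $V(\A_\fin)^2$, we define
\begin{align*}
\Phi_1(\varphi)&=\varphi(0)\,e+\sum_x\varphi(x)\,[Z(x)]\,\exp(2\pi i(x,x)\tau),\\
\Phi_2(\varphi)&=\sum_x\varphi(x)\,[Z(x)]\,(-\lambda)^{2-r(x)}\exp(2\pi i\,{\rm tr}(Q(x)\tau)).
\end{align*}
The sums are over positive $x$ modulo $\Gamma$, and $\tau$ lies in the upper half-space of degree one or two.

We use the dual pairs $(H_1,G_1)=(\U(1,1),\U(W))$ and $(H_2,G_2)=(\SSp(4),{\rm O}(V))$. Their Weil representations are formed with the standard additive character and with trivial splitting characters. Concretely,
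$$
H_1(\Q)=\{zg: z\in K^\times,\ g\in\GL(2,\Q),\ \Norm(z)\det g=1\}.
$$
Let $\tau_1$ be the character of the maximal compact subgroup of $H_1(\R)$ that is trivial on the center and has weight $4$ on $\SO(2)$. Let $\tau_2$ be the character $\det^3$ of $\U(2)\subset H_2(\R)$. Let $\cS_i$ be the space of cusp forms on $H_i(\A)$ that transform by $\tau_i$ and are killed by the lowering operators. An irreducible space of cusp forms has \emph{weight $4$}, respectively \emph{weight $3$}, if it contains a non-zero element of $\cS_1$, respectively $\cS_2$.

For a cusp form $F$ on $H_i(\A)$ and an adelic Schwartz function $\phi$, let $\theta(F,\phi)$ be the function on $G_i(\A)$ obtained by integrating the theta kernel against $\overline F$. Let $\kappa_i$ be the Schwartz form of Kudla and Millson, recalled in section 4. By \cite{KM}, the theta series of $\kappa_i\otimes\varphi$ is a closed $4$-form on $X_\Gamma$, and its class is the holomorphic modular form $\Phi_i(\varphi)$. Hence for $F\in\cS_i$,
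$$
\Lambda(F,\varphi)=\theta(F,\kappa_i\otimes\varphi)
$$
is a closed $4$-form whose class is the adelic Petersson product of $\Phi_i(\varphi)$ with $F$. This class lies in the span of the coefficients of the series $\Phi_i$. We let $\cU(\pi)$ and $\cO(\Pi)$ be the subspaces of ${\bf H}$ spanned by these classes for $F\in\pi\cap\cS_1$ and $F\in\Pi\cap\cS_2$.

The map $zg\mapsto g$ identifies $H_1(\Q)\U(1)(\A)\backslash H_1(\A)$ with the subset
\begin{equation}\label{half}
\{g\in\PGL(2,\Q)\backslash\PGL(2,\A):\chi(\det g)=1\},
\end{equation}
by the Hasse norm theorem. From now on a \emph{newform} has weight $4$ and trivial character. If $f$ is a newform with automorphic representation $\pi_f$ of $\PGL(2,\A)$, let $\cS(f)\subset\cS_1$ be the space of pullbacks of holomorphic vectors of weight $4$ in $\pi_f$. Let $\cU(f)$ be the span of the classes of the $\Lambda(F,\varphi)$ with $F\in\cS(f)$. Note that $\cS(f)=\cS(f\otimes\chi)$.

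A differential form on $X_\Gamma$ is \emph{cuspidal} if its coefficients are cusp forms on $G$. A closed cuspidal form $\eta$ is rapidly decreasing, and so defines a class with compact support \cite{Bo}. If $\eta$ has degree $4$ and $\alpha\in{\bf H}$, we thus have an intersection number
$$
\langle\alpha,\eta\rangle={\rm vol}(X_\Gamma)^{-1}\int_{X_\Gamma}\alpha\wedge\eta.
$$
This pairing is $G(\A_\fin)$-invariant. By Proposition \ref{cuspidal}, every class in $\cU(\pi)$, $\cU(f)$ or $\cO(\Pi)$ has a unique primitive cuspidal representative of type $(2,2)$, and we use it to define intersection numbers.

\medskip
{\bf Quoted results:} Let $\Pi$ be a cuspidal representation of $\SSp(4,\A)$ of weight $3$, and let $L(s,\Pi\times\chi)$ be its completed twisted standard $L$-function, defined by the doubling method \cite{Ya}. We call $\Pi$, or any form in it, a \emph{Saito--Kurokawa lift} of the newform $f$ if
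$$
L^S(s,\Pi)=\zeta^S(s)\,L^S(s+\tfrac12,\pi_f)\,L^S(s-\tfrac12,\pi_f)
$$
for some finite set of places $S$. We use the following three facts.

(A) Either $\Pi$ is a Saito--Kurokawa lift of a newform, or $\Pi_p$ is tempered for almost all $p$. In the first case each $\Pi_v$ is either tempered or a Langlands quotient with exponents $\frac12$. This follows by restriction from $\GSp(4)$, where it is Weissauer's theorem \cite{We} together with the description of CAP representations in \cite{PS,PiS,Sc}.

(B) The Satake parameters of $\Pi$ agree at almost all primes with those of an automorphic representation of $\GL(5,\A)$ \cite{CFK}.

(C) Suppose that the theta lifts of $\Pi$ to the smaller spaces in the Witt tower of $V$ vanish. Then its theta lift to ${\rm O}(V)$ is non-zero if and only if all its local theta lifts are non-zero and $L(s,\Pi\times\chi)$ does not vanish at $s=1$. This is the non-vanishing criterion of Gan, Qiu and Takeda \cite{GQT} in the almost equal rank case $\dim V=6$.

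\medskip
{\bf Additional notation:} For a group $H$ over $\Q$ we write $[H]=H(\Q)\backslash H(\A)$. A local representation of $\SSp(4)$ \emph{occurs} for a quadratic space if it is a quotient of the corresponding Weil representation, that is, if its theta lift is non-zero. If $p$ splits in $K$, then $G(\Q_p)=\SL(4,\Q_p)$ has dual group $\PGL(4,\C)=\SO(6,\C)/\{\pm1\}$. The \emph{type at $p$} of an eigenvector of the spherical Hecke algebra is the multiset of the six eigenvalues of its Satake parameter. It is defined up to a common sign.

\section{Proof of the Main Theorem}

{\bf Proof of the Main Theorem:} We first prove the criterion in i). By Proposition \ref{cuspidal}, $\cO(\Pi)$ is non-zero if and only if the theta lift of $\Pi$ to ${\rm O}(V)$ is non-zero, and the hypothesis of (C) holds. The local lift at infinity is non-zero by Proposition \ref{occur}. So it remains to decide when $L(s,\Pi\times\chi)$ vanishes at $s=1$.

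Suppose that $\Pi$ is not a Saito--Kurokawa lift. By (B), $L^S(s,\Pi\times\chi)=\prod_jL^S(s+e_j,\sigma_j\otimes\chi)$ for unitary cuspidal representations $\sigma_j$ of general linear groups and real numbers $e_j$. By (A) the Satake parameters of $\sigma_j|\det|^{e_j}$ have absolute value one at almost all primes. Taking their product gives $e_j=0$. By \cite{JS} the partial $L$-function does not vanish at $s=1$, and local factors have no zeros. Suppose next that $\Pi$ is a Saito--Kurokawa lift of $f$. The local factors of tempered representations are holomorphic for ${\rm Re}(s)>0$, and those of Langlands quotients are the products of the factors of the inducing data \cite{Ya}. By (A), all local factors are therefore finite at $s=1$. Moreover,
$$
L^S(1,\Pi\times\chi)=L^S(1,\chi)\,L^S(\tfrac32,\pi_f\otimes\chi)\,L^S(\tfrac12,\pi_f\otimes\chi),
$$
which vanishes exactly when $L(2,f\otimes\chi)=0$. This proves the criterion.

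\medskip
Now let $E$ be a real quadratic field, and let $\pi_0$ be the representation of $\GL(2,\A_E)$ generated by a Hilbert modular form as in i). By section 3 of \cite{JR}, which rests on Theorem 8.6 of \cite{Ro}, there is a cuspidal representation $\tilde\Pi$ of $\GSp(4,\A)$ that is holomorphic of weight $3$, is generic and tempered at every prime, and has spinor $L$-function $L(s,\pi_0)$. By a \emph{twisted Yoshida lift} of $\pi_0$ we mean a constituent $\Pi$ of weight $3$ of the space of restrictions to $\SSp(4,\A)$ of forms in $\tilde\Pi$. Choose one such $\Pi$. Each $\Pi_p$ is tempered and generic for some Whittaker datum. In particular, $\Pi$ is not a Saito--Kurokawa lift.

There is a prime $\ell$, inert in $K$, with $\tilde\Pi_\ell\not\cong\tilde\Pi_\ell\otimes\chi_\ell$. Otherwise the automorphic induction of $\pi_0$ to $\GL(4)$ would be invariant under twisting by $\chi$. After base change to $E$, the representation $\pi_0\otimes(\chi\circ\Norm_{E/\Q})$ would then be $\pi_0$ or its Galois conjugate. The first case means that $\pi_0$ has complex multiplication, and the second is excluded because the weights $(2,4)$ and $(4,2)$ differ.

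The representation $\tilde\Pi_\ell$ is induced from the stabilizer in $\GSp(4,\Q_\ell)$ of the class of $\Pi_\ell$. This stabilizer must therefore contain an element whose multiplier is not a norm from $K_\ell$. Conjugating by a similitude has the same effect on the Weil representation as scaling the quadratic form. So by Proposition \ref{occur}, $\Pi_\ell$ occurs for every scalar multiple of $V_\ell$.

By the same proposition, the set $\Sigma$ of primes $p$ at which $\Pi_p$ does not occur for $V_p$ is finite and contains no split prime. Choose a rational number $a>0$ that is not a local norm from $K$ at the primes of $\Sigma$, and is a local norm at all primes outside $\Sigma\cup\{\ell\}$. Then $\Pi_p$ occurs for $(V_p,aQ)$ for every $p$. Hence the conjugate of $\Pi$ by an element of $\GSp(4,\Q)$ with multiplier $a$ satisfies (a). It is again a twisted Yoshida lift of $\pi_0$, so it also satisfies (b).

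\medskip
Next, let $\pi$ have weight $4$. The pair $(H_1,G_1)$ is in the stable range, so the usual argument shows that the theta lift of $\pi$ is non-zero. Namely, a polarization of $W$ gives a model of the Weil representation on functions of pairs of vectors in the plane on which $H_1$ acts. Let $y$ be a basis of this plane. The Fourier coefficient of $\theta(F,\phi)$ indexed by the Gram matrix of $y$ unfolds to
$$
\int_{H_1(\A)}\phi(h^{-1}y)\overline{F(h)}\,dh.
$$
The orbit of $y$ is closed and free, so this is non-zero for some $\phi$. By Proposition \ref{cuspidal}, $\cU(\pi)\ne0$.

A form in $\cS_1$ with trivial central character is a function on the set (\ref{half}). Its extension by zero is a holomorphic cusp form of weight $4$ on $\PGL(2,\A)$. These forms therefore make up $\sum_f\cS(f)$, which proves the last sentence of ii).

\medskip
We now compare the two series. Suppose that $\cO(\Pi)$ and $\cU(\pi)$ pair non-trivially. We use Proposition \ref{types} and its notation. The pairing is invariant and types are stable under inversion. So for almost all split $p$, and for a suitable choice of the square root $c$, we have
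\begin{equation}\label{match}
\{x_1,x_1^{-1},x_2,x_2^{-1},1,1\}=\{c,\ c^{-1},\ ac^{-1}p^{\pm1/2},\ bc^{-1}p^{\pm1/2}\}.
\end{equation}
Two entries on the right have ratio $p$, so $\Pi_p$ is not tempered. By (A), $\Pi$ is a Saito--Kurokawa lift of a newform $f'$. Let $\beta^{\pm1}$ be the Satake parameters of $f'$ at $p$; by Deligne's theorem $|\beta|=1$. The first four entries on the left of (\ref{match}) are $\beta^{\pm1}p^{\pm1/2}$, and none of them has absolute value one. But $|c|=1$, because $c^2=ab$ is a value of the central character of $\pi$. Hence $c=1$, and summing the entries gives
$$
ab=1,\qquad a+b=\beta+\beta^{-1}.
$$
The split primes have density one among the primes of $K$. The first equality thus shows that the central character of $\pi$ is trivial. If $\pi$ is a constituent of the representation generated by $\cS(f)$, then the second shows that the Galois representations $\rho_f$ and $\rho_{f'}$ have the same restriction to $K$. Inducing back to $\Q$ gives $\rho_f\oplus\rho_f\chi\cong\rho_{f'}\oplus\rho_{f'}\chi$. So $f'$ is $f$ or the newform attached to $f\otimes\chi$.

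Let $\alpha\in\cO(\Pi)$. The class $e$ is represented by an invariant form and $\alpha$ is cuspidal, so $\langle e,\alpha\rangle=0$. Thus $\langle\Phi_1(\varphi),\alpha\rangle$ has no constant term. This holds for all $\varphi$, and $H_1(\A_\fin)$ acts on these forms through its action on $\varphi$, so they are cusp forms. Their Petersson products with forms in $\pi$ are intersection numbers of $\alpha$ with $\cU(\pi)$. If $\Pi$ is not a Saito--Kurokawa lift, all of these vanish. This completes the proof of i).

Similarly, let $\eta\in\cU(\pi)$. The singular coefficients of $\Phi_2(\varphi)$ are multiples of $\lambda$ and $\eta$ is primitive, so $\langle\Phi_2(\varphi),\eta\rangle$ is a cusp form. Its Petersson products with forms in $\Pi$ are intersection numbers of $\eta$ with $\cO(\Pi)$. The comparison above now gives the rest of ii) and the first assertion of iii). If $L(2,f)$ and $L(2,f\otimes\chi)$ both vanish, then i) gives $\cO(\Pi)=0$ for all Saito--Kurokawa lifts of $f$ and of $f\otimes\chi$, so the series in iii) vanishes. The converse is Proposition \ref{period}, applied to $f$ or to $f\otimes\chi$. Part iv) is Proposition \ref{levelone}.

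\medskip
Finally, there are representations $\pi$ of weight $4$ with non-trivial central character. To obtain one, multiply a form in $\cS(f)$ by $zg\mapsto\nu(z)$, where $\nu$ is a ring class character of $K$ with $\nu^2\neq1$. By i) and ii), each of the two spans of coefficients therefore contains the class of a non-zero form $\eta=\Lambda(F,\varphi)$ that has intersection number zero with the other span. Both spans are stable under complex conjugation, and $\langle\overline\eta,\eta\rangle>0$ by Proposition \ref{cuspidal}. So the class of $\eta$ does not lie in the other span. \qed

\section{Local Results}

\subsection*{The Fock model}
We recall the Fock model for a space in the Witt tower of $W$ (the case $i=1$) or of $V$ (the case $i=2$); see \cite{H,KM,BMM1,BMM2}. It is a polynomial ring in variables $u_j,v_j$, where $j$ indexes an orthogonal basis of the space at infinity. We use $\alpha,\beta,\gamma,\delta$ for positive basis vectors and $\mu$ for negative ones.

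The maximal compact subgroup of $H_i(\R)$ is $\U(1)\times\U(1)$ or $\U(2)$. It acts on $(u_\alpha,v_\alpha)$ by the standard representation and on $(u_\mu,v_\mu)$ by its dual. For $i=2$ the whole action is twisted by $\det$. In these coordinates $\tau_1(t,t')=t^2t'^2$. On polynomials in the positive variables, the raising operators of $H_i$ act, up to constants, as multiplication by
$$
\sum_\alpha u_\alpha v_\alpha\quad(i=1),\qquad\qquad \sum_\alpha u_\alpha^2,\quad\sum_\alpha u_\alpha v_\alpha,\quad\sum_\alpha v_\alpha^2\quad(i=2).
$$
Let $I$ be the ideal of $\C[u_\alpha,v_\alpha]$ generated by these elements. Let $\cP_0$ be the space of polynomials of type $\tau_i$ and degree $4$, which is the lowest possible degree. It is spanned by
$$
u_\alpha u_\beta v_\gamma v_\delta\quad(i=1),\qquad\qquad \Delta_{\alpha\beta}\Delta_{\gamma\delta}\quad(i=2),
$$
where $\Delta_{\alpha\beta}=u_\alpha v_\beta-u_\beta v_\alpha$. For $W$ and $V$ themselves, the Kudla--Millson forms are, up to non-zero constants,
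\begin{equation}\label{kappa}
\kappa_1=\bigwedge_{\mu=3,4}\Big(\sum_\alpha u_\alpha\xi_{\alpha\mu}\Big)\wedge\Big(\sum_\alpha v_\alpha\overline\xi_{\alpha\mu}\Big),\qquad
\kappa_2=\bigwedge_{\mu=5,6}\Big(\sum_\alpha u_\alpha\xi_{\alpha\mu}\Big)\wedge\Big(\sum_\alpha v_\alpha\xi_{\alpha\mu}\Big).
\end{equation}
Here the $\xi_{\alpha\mu}$ are the complex, respectively real, matrix coordinates on the tangent space $\mathfrak p$ of $\cD$ at the base point. Both forms have type $(2,2)$, and in both cases the coefficients span $\cP_0$.

\begin{lemma}\label{fock}
Let $\sigma$ be an irreducible space of cusp forms on $H_i(\A)$ with $\sigma\cap\cS_i\ne0$, and fix a space in the Witt tower. Then $\theta(F,P\otimes\varphi)=0$ for $F\in\sigma\cap\cS_i$ and $P\in I$. If $\theta(F,P\otimes\varphi)=0$ for all $F\in\sigma\cap\cS_i$, all $P\in\cP_0$ and all $\varphi$, then the theta lift of $\sigma$ is zero.
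\end{lemma}

{\bf Proof:} The first statement follows by integration by parts, since the lowering operators kill $F$. For the second, $\sigma$ is generated by $\sigma\cap\cS_i$, so it suffices to show that $\theta(F,P\otimes\varphi)=0$ for such $F$ and all polynomials $P$ of type $\tau_i$. By classical invariant theory, these polynomials are generated by $\cP_0$ over the ring of invariants of the compact group. That ring is generated by the $u_\alpha u_\mu$ and $v_\alpha v_\mu$ if $i=1$, and by the $u_\alpha u_\mu+v_\alpha v_\mu$ if $i=2$. The non-compact part of the Lie algebra of the unitary or orthogonal group acts as multiplication by these generators, plus operators that lower the degree. By induction on the degree, every $P$ of type $\tau_i$ is obtained from $\cP_0$ by the enveloping algebra, as in \cite{H}. So $\theta(F,P\otimes\varphi)$ is a sum of derivatives of functions that vanish. \qed

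\begin{proposition}\label{cuspidal}
Let $\sigma$ be as in Lemma \ref{fock}. Its theta lifts to the smaller spaces in the Witt tower of $W$ or $V$ vanish. The forms $\Lambda(F,\varphi)$ with $F\in\sigma\cap\cS_i$ are cuspidal and primitive of type $(2,2)$, and they are not all zero if and only if the theta lift of $\sigma$ to $G_i$ is non-zero. Every non-zero closed cuspidal primitive form $\eta$ of type $(2,2)$ satisfies $\langle\overline\eta,\eta\rangle>0$, and so has non-zero class.
\end{proposition}

{\bf Proof:} For the first claim it suffices, by Lemma \ref{fock}, to show that $\cP_0\subset I$ for the smaller spaces. If $i=1$, there is at most one positive index, and $u_1^2v_1^2\in I$. If $i=2$, there are two or three positive indices. With two, $\Delta_{12}^2$ is the Gram determinant of $u$ and $v$. With three, the minors are, up to sign, the components of the cross product $w=u\times v$, and
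$$
w_\alpha w_\beta=\det\begin{bmatrix}\delta_{\alpha\beta}&u_\alpha&v_\alpha\\u_\beta&u\cdot u&u\cdot v\\v_\beta&u\cdot v&v\cdot v\end{bmatrix}\in I.
$$
The tower property \cite{Ra2,Wu} says that the first non-zero theta lift in a Witt tower is cuspidal. Hence $\Lambda(F,\varphi)$ is cuspidal.

By Lemma \ref{fock}, $\Lambda(F,\varphi)$ depends only on the image of the coefficients of $\kappa_i$ in $\cP_0/(\cP_0\cap I)$. We view this quotient as a representation of $\SU(2)\times\SU(2)\subset G(\R)$. For $i=1$ it is $\Sym^4\boxtimes1$. For $i=2$, $\cP_0$ is the space of algebraic curvature tensors in dimension four. The contractions $\sum_\beta\Delta_{\alpha\beta}\Delta_{\gamma\beta}$ lie in $I$, so only the Weyl part $(\Sym^4\boxtimes1)\oplus(1\boxtimes\Sym^4)$ can survive. On the other hand, $\mathfrak p_\C$ is a sum of two copies of $\C^2\boxtimes\C^2$. So $\wedge^6\mathfrak p_\C\cong\wedge^2\mathfrak p_\C$ involves only $\Sym^j$ with $j\le2$. The product of $\Lambda(F,\varphi)$ with the K\"ahler form is therefore zero, that is, $\Lambda(F,\varphi)$ is primitive.

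Suppose that the theta lift is non-zero. By Lemma \ref{fock}, $\theta(F,P\otimes\varphi)(g)\ne0$ for some $P\in\cP_0$ and $g\in G_i(\A)$. We can absorb the finite part of $g$ into $\varphi$. The group $G_i(\R)$ is the product of the image of $G(\R)$ with a maximal compact subgroup that preserves $\cP_0$, so we can take $g\in G(\R)$. Since the coefficients of $\kappa_i$ span $\cP_0$, we get $\Lambda(F,\varphi)\neq0$. The converse is clear. Finally, a primitive $(2,2)$-form on a K\"ahler fourfold is fixed by the Hodge star, which gives $\langle\overline\eta,\eta\rangle>0$. \qed

\subsection*{Satake parameters}
At a split prime we have $H_1(\Q_p)=\GL(2,\Q_p)$ and $G_1(\Q_p)=\GL(4,\Q_p)$. The map $H_1(\Q_p)\to\PGL(2,\Q_p)$ is the usual projection, so the forms in $\cS(f)$ have the Satake parameters of $f$.

\begin{proposition}\label{types}
Fix a class in $\cO(\Pi)$ and a class in $\cU(\pi)$. For almost all split $p$, both are eigenvectors of the spherical Hecke algebra of $G(\Q_p)$. Let $\{x_1^{\pm1},x_2^{\pm1},1\}$ and $\{a,b\}$ be the Satake parameters of $\Pi_p$ and $\pi_p$, and let $c^2=ab$. Then the two types at $p$ are
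$$
\{x_1^{\pm1},x_2^{\pm1},1,1\}\qquad\text{and}\qquad\{c^{\pm1},\ ac^{-1}p^{\pm1/2},\ bc^{-1}p^{\pm1/2}\}.
$$
\end{proposition}

{\bf Proof:} Since $\chi(p)=1$, the unramified theta correspondence from $\SSp(4)$ to the split group ${\rm O}(6)$ adds an eigenvalue $1$ to the parameter \cite{Ra1}. This gives the first type. For the second pair, a partial Fourier transform turns the Weil representation into the unitarily normalized linear action of $\GL(2)\times\GL(4)$ on functions of $2\times4$ matrices. The lift then has parameter $\{a,b,p^{1/2},p^{-1/2}\}$, up to inversion \cite{Mi}. Its type is the exterior square of this parameter, divided by a square root $c$ of its determinant. \qed

\subsection*{Occurrence in the theta correspondence}

\begin{proposition}\label{occur}
The holomorphic discrete series $\Pi_\infty$ of weight $3$ occurs for $V\otimes\R$. For almost all $p$, every unramified representation of $\SSp(4,\Q_p)$ occurs for $V_p$. If $p$ is split, then every generic irreducible representation occurs for $V_p$. If $p$ is not split and $a\in\Q_p^\times$ is not a norm, then every irreducible representation occurs for $V_p$ or for $(V_p,aQ)$, and every scalar multiple of $V_p$ is isometric to one of these two spaces.
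\end{proposition}

{\bf Proof:} Write $\omega_{r,s}$ for the Fock model of signature $(r,s)$. The lowest weight module of scalar weight $4$ is a summand of $\omega_{4,0}$, generated by a harmonic polynomial in the Weyl part of $\cP_0$. It is also contained in $\Pi_\infty\otimes\omega_{2,0}$, where it is generated by the product of the lowest weight vectors. This gives a non-zero map $\omega_{4,0}\to\Pi_\infty\otimes\omega_{2,0}$. Since $\omega_{0,2}$ is dual to $\omega_{2,0}$, we obtain a non-zero map $\omega_{4,2}=\omega_{4,0}\otimes\omega_{0,2}\to\Pi_\infty$.

The unramified statement is part of the unramified correspondence \cite{Ra1,MVW}, as $V_p$ has Witt index at least two. For the rest we use the conservation relation \cite{SZ}: the dimensions at which a representation of $\SSp(4,\Q_p)$ first occurs in the two Witt towers of a given discriminant add up to $12$. If $p$ is not split, the two six-dimensional members of these towers are $V_p$ and $(V_p,aQ)$, and the claim follows. If $p$ is split, the tower that does not contain $V_p$ starts with the anisotropic space of dimension four. The Weil representation of an anisotropic space has no Whittaker functional for $\SSp(4)$. So a generic representation first occurs in that tower in dimension at least $6$, and in the tower of $V_p$ in dimension at most $6$. \qed

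\section{Intersections with compact surfaces}

This section proves the non-vanishing statements in iii) and iv). For iii) we integrate over a product of two Shimura curves, on which $\Phi_1$ becomes a product of two Eisenstein series. We then apply the method of Rankin \cite{Ran}.

Fix a newform $f$. Choose distinct primes $p_1,p_2\equiv-1\pmod{D}$ that do not divide its level. They are inert in $K$, and $p_1p_2$ is a local norm from $K$ at all places except $p_1$ and $p_2$. Let $W_1$ be the Hermitian plane with Gram matrix ${\rm diag}(1,-p_1p_2)$, and let $W_2$ be its negative. Both have signature $(1,1)$ and are anisotropic exactly at $p_1$ and $p_2$. Their sum is split, so we may identify it with $W$. Let $J=\SU(W_1)\times\SU(W_2)$, and let $\cD_1\times\cD_2\subset\cD$ be the corresponding product of discs. We obtain a compact cycle
$$
C_\Gamma=(\Gamma\cap J(\Q))\backslash(\cD_1\times\cD_2)\longrightarrow X_\Gamma.
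$$

\begin{lemma}\label{coefficient}
The class of $C_\Gamma$ is a Fourier coefficient of $\Phi_2(\varphi)$ for some $\varphi$.
\end{lemma}

{\bf Proof:} The fixed space of $J$ in $\wedge^2W$ is $\wedge^2W_1\oplus\wedge^2W_2$. So $J$ fixes a non-degenerate rational plane $T\subset V$, and $J=\Spin(T^\perp)$ by dimension. Since $J(\R)\cong\SL(2,\R)^2$, the space $T^\perp$ has signature $(2,2)$ and $T$ is positive definite. A point of $\cD_1\times\cD_2$ is a negative plane in $V\otimes\R$ that is stable under a maximal compact subgroup of $J(\R)$, and such a plane lies in $T^\perp\otimes\R$. Hence $C_\Gamma=Z(x)$ for a basis $x$ of $T$.

Let $\mathcal K$ be the closure of $\Gamma$ in $G(\A_\fin)$. The orbit $\mathcal Kx$ is compact and open in the set of $y\in V(\A_\fin)^2$ with $Q(y)=Q(x)$. Choose a $\mathcal K$-invariant $\varphi$ whose restriction to this set is the characteristic function of $\mathcal Kx$. The group $J$ is a product of norm one groups of indefinite quaternion algebras, so $H^1(\Q,J)$ is trivial and $J$ has strong approximation. The first fact shows that the rational points of $\mathcal Kx$ lie in $G(\Q)x$, and the second then shows that they form the single orbit $\Gamma x$. The coefficient of $\Phi_2(\varphi)$ at $Q(x)$ is therefore $[Z(x)]$. \qed

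\medskip
Let $I_v(s)$ be the space of smooth functions on $\PGL(2,\Q_v)$ that transform on the left by $|a/d|^{s+1/2}$ under upper triangular matrices with diagonal $(a,d)$. Thus $I_p(\frac12)$ is the space of smooth measures on $\mathbb P^1(\Q_p)$, and those of total mass zero form the Steinberg representation. Let $R_p$ be this subspace for $p=p_1,p_2$, let $R_p=I_p(\frac12)$ otherwise, and put $R=\bigotimes_pR_p$. For $\Psi\in R$, let $E(g,s,\Psi)$ be the Eisenstein series of the standard section through $\Psi$, taken with the vector of weight $2$ at infinity. It has no pole at $s=\frac12$, because a residue would be constant and of weight $2$. Its value $E(g,\Psi)$ there depends $\PGL(2,\A_\fin)$-equivariantly on $\Psi$.

\begin{lemma}\label{rankin}
If $L(2,f)\ne0$, then there are $\Psi_1,\Psi_2\in R$ and a holomorphic vector $F\in\pi_f$ of weight $4$ such that
$$
\int_{[\PGL(2)]}E(g,\Psi_1)E(g,\Psi_2)\overline{F(g)}\,\big(1+\chi(\det g)\big)\,dg\neq0.
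$$
\end{lemma}

{\bf Proof:} The integral is the sum of two forms in $(\Psi_1,\Psi_2,F)$. They transform under $\PGL(2,\A_\fin)$ by the distinct characters $1$ and $\chi\circ\det$. So it is enough to show that the first is non-zero.

Take factorizable data, replace $E(g,\Psi_1)$ by $E(g,s,\Psi_1)$, and unfold. Let $\mathcal W_v$ and $\mathcal W'_v$ be the local Whittaker functions of $E(\cdot,\Psi_2)$ and of $F$, and let $N$ be the unipotent subgroup. Up to a non-zero constant, the result is
$$
\frac{L^S(s,\pi_f)\,L^S(s+1,\pi_f)}{\zeta^S(2s+1)}\ \prod_{v\in S}\int_{N(\Q_v)\backslash\PGL(2,\Q_v)}\Psi_{1,v}(g,s)\,\mathcal W_v(g)\,\overline{\mathcal W'_v(g)}\,dg.
$$
The first factor is non-zero at $s=\frac12$ by hypothesis. On ${\rm diag}(y,1)$ with $y\to0$, the function $\mathcal W_v$ is bounded and $\mathcal W_v'$ is $O(|y|^{1/2-\epsilon})$. So the local integrals converge near $s=\frac12$. At this point the archimedean one is a non-zero multiple of $\int_0^\infty y^2e^{-4\pi y}\,dy$.

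At a prime $p\in S$, the local integral at $s=\frac12$ is the integral against the measure $\Psi_{1,p}$ of the function
$$
k(g)=\int_{\Q_p^\times}\mathcal W_p({\rm diag}(y,1)g)\,\overline{\mathcal W'_p({\rm diag}(y,1)g)}\,d^\times y
$$
on $\mathbb P^1(\Q_p)$. The Whittaker functional is non-zero on $R_p$, and the Kirillov model of $\pi_{f,p}$ contains all locally constant functions of compact support. So we can arrange that $k(1)\ne0$. This suffices if $R_p=I_p(\frac12)$. If $p$ is $p_1$ or $p_2$, we need $k$ to be non-constant. If $k$ were constant for all choices, then $k(1)$ would be a non-zero invariant pairing between the Steinberg representation and $\pi_{f,p}$. This is impossible, because $\pi_{f,p}$ is unramified. \qed

\begin{proposition}\label{period}
If $L(2,f)\neq0$, then $\langle\Phi_2(\varphi),\eta\rangle\ne0$ for some $\varphi$ and some $\eta\in\cU(f)$.
\end{proposition}

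{\bf Proof:} Choose the basis in (\ref{kappa}) so that the indices $1,3$ belong to $W_1$ and $2,4$ belong to $W_2$. Only $\xi_{13}$ and $\xi_{24}$ are non-zero on $\cD_1\times\cD_2$. So $\kappa_1$ restricts to a non-zero multiple of $(u_1v_1)(u_2v_2)$ times the volume form. The Schwartz function $\phi_j$ on $W_j\otimes\R$ that corresponds to $u_jv_j$ has weight $2$ and is invariant under the center of $\U(W_j)(\R)$. It is the Kudla--Millson function of signature $(1,1)$, and $\phi_j(0)\ne0$.

Let $\varphi_j$ be a Schwartz function on $W_j(\A_\fin)$. The Siegel--Weil formula for the anisotropic space $W_j$ \cite{I} says that the integral over $[\U(W_j)]$ of the theta kernel of $\phi_j\otimes\varphi_j$ is a fixed non-zero multiple of the pullback of $E(\cdot,\Psi_j)$ to $H_1(\A)$. Here $\Psi_j$ is the section determined by $\Psi_j(h)=(h\varphi_j)(0)$ for $h\in H_1(\A_\fin)$. As a quadratic space, $W_{j,p}$ is four-dimensional with square discriminant. Its sections fill $I_p(\frac12)$ when it is split, and the Steinberg representation when it is anisotropic \cite{KR}. Thus every $\Psi_j\in R$ arises. By (\ref{half}) and Lemma \ref{rankin}, there are $F\in\cS(f)$ and $\varphi'=\varphi_1\otimes\varphi_2$ with
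$$
\int_{[\U(W_1)\times\U(W_2)]}\theta(F,\phi_1\otimes\phi_2\otimes\varphi')(g)\,dg\neq0.
$$
Hence the integral over some translate $[J]g_0$ is non-zero. Since $\U(W_j)(\R)$ is the product of $\SU(W_j)(\R)$ and its center, we may take $g_0$ to be a finite adelic point. Put $\eta=\Lambda(F,g_0\varphi')$. For small $\Gamma$, strong approximation for $J$ identifies the integral over $[J]g_0$ with a non-zero multiple of $\int_{C_\Gamma}\eta$. Now apply Lemma \ref{coefficient}. \qed

\medskip
We turn to iv). Let $A=M^*/M$, a group of order $|D|$, and let $\rho$ be the Weil representation of $\SL(2,\Z)$ on $\C[A]$. Let $Z(m,\mu)$ be the Heegner divisor formed from the vectors $x\in\mu+M$ with $Q(x)=m$. The function $\varphi_M$ is the characteristic function of $(M\otimes\hat\Z)^2$.

\begin{lemma}\label{divisor}
If $|D|$ is sufficiently large, then there is a prime $p$, inert in $K$, such that the class of $Z(p,0)$ in $H^2(X_\Gamma,\Q)$ is not a multiple of $\lambda$.
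\end{lemma}

{\bf Proof:} Burgess \cite{Bu} proved that $\sum_{n\le x}\chi(n)\ll x^{1/2}|D|^{3/16+\epsilon}$. If no prime up to $x$ is inert, this sum counts the integers up to $x$ that are prime to $D$. Hence there is an inert prime $p\ll|D|^{3/8+\epsilon}$.

Consider the Poincar\'e series of weight $3$ and index $(p,0)$ for $\rho$. By its Fourier expansion \cite[Chapter 1]{Br}, its coefficient at $(p,0)$ is, after normalization,
$$
1+O\Big(\sum_{c\ge1}m_c\,|J_2(4\pi p/c)|\Big).
$$
Here $J_2$ is the Bessel function, and $m_c$ is the maximum of $|\rho(\gamma)_{0,0}|$ over the matrices $\gamma$ with lower left entry $c$. The explicit formula for $\rho(\gamma)$ in \cite{Sch} gives $m_c^2\le|A[c]|/|A|\le2\gcd(c,D)/|D|$. Since $J_2(t)\ll\min(1,t^2)$, the error is
$$
\ll|D|^{-1/2}\sum_{d\mid D}d^{1/2}\,\frac pd\ll|D|^{-1/8+\epsilon}.
$$
So for large $|D|$ some cusp form of weight $3$ for $\rho$ has a non-zero coefficient at $(p,0)$.

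Suppose that $[Z(p,0)]$ is a multiple of $\lambda$. Since $\Gamma$ has property (T), we have $H^1(X_\Gamma,\Q)=0$, so ${\rm Pic}(X_\Gamma)\otimes\Q$ injects into $H^2(X_\Gamma,\Q)$. A positive multiple of $Z(p,0)$ is then the divisor of a modular form. By taking a norm, we may assume that this is a form for the discriminant kernel of $M$. The lattice $M$ contains two hyperbolic planes, so Bruinier's converse theorem \cite[Theorem 5.12]{Br} says that the form is a Borcherds product. Its input is a weakly holomorphic form of weight $-1$ whose only polar term has index $(-p,0)$. By the residue theorem, the coefficient at $(p,0)$ of every cusp form of weight $3$ vanishes. This is a contradiction. \qed

\begin{proposition}\label{levelone}
If $|D|$ is sufficiently large, then the image of $\Phi_2(\varphi_M)$ under the Siegel operator has a non-zero cuspidal part.
\end{proposition}

{\bf Proof:} This image is $-\lambda$ times the component at $0\in A$ of the generating series of Heegner divisors. That series is a modular form of weight $3$ for $\rho$ \cite{KM}, with constant term $-\lambda$ in the component at $0$ and zero elsewhere. Its Eisenstein part is therefore $\lambda$ times an Eisenstein series with complex coefficients. Let $p$ be as in Lemma \ref{divisor}, and put $Z=Z(p,0)$. It follows that the $p$-th coefficient of the cuspidal part is $-\lambda B$, where $B=[Z]+t\lambda$ for some number $t$. Suppose that $\lambda B=0$.

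Embed the Baily--Borel compactification of $X_\Gamma$ by a power of the Hodge bundle, and take general hyperplanes $P$ and $P'$. The boundary has dimension one, so $Y=X_\Gamma\cap P\cap P'$ is a smooth connected projective surface. Since $p$ is not a norm from $K$, Witt cancellation shows that $x^\perp$ has Witt index one whenever $Q(x)=p$. So the closure of $Z$ meets the boundary in finitely many points, and $Z\cap P$ is also a compact surface in $X_\Gamma$.

Integrating $\lambda B$ over $Y$ gives $B\cdot\lambda=0$ on $Y$; in particular, $t$ is rational. Integrating it over $Z\cap P$ gives $B\cdot Z=0$ on $Y$. Hence $B\cdot B=0$ on $Y$, and the Hodge index theorem shows that $B$ restricts to zero in $H^2(Y,\Q)$. By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties \cite{GM}, the map $H^2(X_\Gamma,\Q)\to H^2(Y,\Q)$ is injective. So $B=0$, which contradicts Lemma \ref{divisor}. \qed

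\end{document}
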